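\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ex}{Example}

\begin{document}

\title{Decreasing Subwords and Right Keys, with a Short Proof of the Convexity Theorem for Demazure Tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partition $\lambda$ and a permutation $w$ determine a key $Y_\lambda(w)$. The semistandard tableaux whose right keys are at most $Y_\lambda(w)$ form the set $\mathcal{D}_\lambda(w)$ of Demazure tableaux. For the staircase shape, Willis proved that this set is a convex polytope exactly when $w$ avoids the pattern 312. Proctor and Willis extended the theorem to all shapes. We give a short proof for all shapes, starting from the classical definition of the right key. One direction counts the rows that a decreasing subword can visit. The other writes down a line segment between two keys. Neither direction uses induction or an algorithm for right keys.
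\end{abstract}

\chapter*{Introduction}

By a theorem of Lascoux and Sch\"utzenberger \cite{LS}, \cite[Theorem 1]{RS}, a Demazure character in type A is the sum of the weights of the tableaux in a set $\mathcal{D}_\lambda(w)$. The thesis of Willis culminates in the following result \cite[Theorem 3.9.1]{Wi1}: for $\lambda=(n,n-1,\dots,1)$, the set $\mathcal{D}_\lambda(w)$ is a convex polytope in $\mathbb{Z}^{|\lambda|}$ if and only if $w$ is 312-avoiding. We give a simpler proof of this theorem and of its extension \cite{PW2} to arbitrary $\lambda$.

Chapter 1 contains the definitions. It also states the two textbook facts on which the definition of the right key rests. No other result is assumed.

Chapter 2 proves that the number of entries $\geq t$ in a column of the right key is the length of a certain longest decreasing subword (Proposition \ref{formula}). This formula is known in equivalent forms \cite{SY,Yu,LP}, and its proof takes three paragraphs. We also deduce from it the other principal theorem of the thesis, that the ``scanning method'' produces the right key. That deduction is not needed for convexity.

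Chapter 3 contains the new arguments. Proposition \ref{suff} shows that pattern avoidance makes every tableau below $Y_\lambda(w)$ a Demazure tableau. Proposition \ref{nec} shows that any occurrence of the pattern destroys convexity. Theorem \ref{main} combines them, and we end by comparing this proof with the earlier ones.

\chapter{Background}

\section{Tableaux and Keys}

Our notation mostly follows \cite{Wi1}. Fix $n\geq 1$. Write $[p,q]$ for the set of integers $i$ with $p\leq i\leq q$, which may be empty, and put $[n]:=[1,n]$. Fix a partition $\lambda$ with at most $n$ parts, and let $\zeta_1\geq\dots\geq\zeta_{\lambda_1}$ be its column lengths.

All tableaux and skew tableaux have entries in $[n]$, weakly increasing rows, and strictly increasing columns. The tableaux of shape $\lambda$ form the set $\mathcal{T}_\lambda$, which is ordered entrywise. We write $T(j,i)$ for the entry in column $j$ and row $i$. The $j$th column $T_j$ is identified with its set of entries.

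For a column $C$, let $c_t(C)$ be the number of its entries that are $\geq t$. The $r$th largest entry of $C$ is $\geq t$ exactly when $c_t(C)\geq r$. So for $T,T'\in\mathcal{T}_\lambda$ we have
\begin{equation}\label{order}
T\leq T' \iff c_t(T_j)\leq c_t(T'_j)\ \text{ for all } j\in[\lambda_1],\ t\in[n].
\end{equation}

A \emph{key} is a tableau $K$ with $K_1\supseteq K_2\supseteq\cdots$. Any nested subsets of $[n]$ of sizes $\zeta_1,\zeta_2,\dots$ are the columns of a key, since the $i$th smallest element of a set is at most the $i$th smallest element of a subset. For a permutation $w=(w_1,\dots,w_n)$, let $Y_\lambda(w)$ be the key whose $j$th column is $\{w_1,\dots,w_{\zeta_j}\}$.

\section{Words}

The \emph{word} of a skew tableau lists its columns from left to right, each from bottom to top. Subwords need not be consecutive, and \emph{decreasing} always means strictly decreasing. The entries of a row occur in the word in weakly increasing order. Hence:
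\begin{equation}\label{rows}
\text{A decreasing subword uses at most one box from each row.}
\end{equation}

\emph{Knuth equivalence} is generated by the following moves on three consecutive letters:
\begin{equation}\label{knuth}
yxz\leftrightarrow yzx\quad(x<y\leq z),\qquad\qquad xzy\leftrightarrow zxy\quad(x\leq y<z).
\end{equation}

\section{Right Keys and Demazure Tableaux}

Let $T\in\mathcal{T}_\lambda$. We use two standard facts about rectification by jeu de taquin.

\begin{enumerate}
\item[(F1)] \cite[Chapter 2]{Fu} A skew tableau rectifies to $T$ if and only if its word is Knuth equivalent to the word of $T$.
\item[(F2)] \cite[Appendix A.5]{Fu} If the column lengths of a skew diagram are a rearrangement of those of $T$, then exactly one skew tableau on that diagram rectifies to $T$. Its last column is determined by $T$ and the length of that column.
\end{enumerate}

The skew tableaux in (F2) are called \emph{frank}. The \emph{right key} $R(T)\in\mathcal{T}_\lambda$ has as its $j$th column the last column of any such frank skew tableau whose last column has length $\zeta_j$. The set of \emph{Demazure tableaux} is
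\[
\mathcal{D}_\lambda(w):=\{T\in\mathcal{T}_\lambda \mid R(T)\leq Y_\lambda(w)\}.
\]

\chapter{Reading the Right Key from Decreasing Subwords}

\section{Introduction}

For a word $u$, let $d_t(u)$ be the greatest length of a decreasing subword of $u$ whose letters are all $\geq t$. For $T\in\mathcal{T}_\lambda$, let $u_j(T)$ be the word of the tableau formed by the columns $T_j,T_{j+1},\dots,T_{\lambda_1}$. In this chapter we recover $R(T)$ from the numbers $d_t(u_j(T))$.

\section{A Knuth Invariant}

\begin{lem}\label{inv}
Knuth equivalent words have the same value of $d_t$.
\end{lem}

\begin{proof}
Each move in \eqref{knuth} exchanges two adjacent letters $x<z$. A decreasing subword survives the move unless it uses both of them, necessarily in the order $zx$. In that event it does not use the displayed $y$. Replace its letters $zx$ by $yx$ for the first move, and by $zy$ for the second. This gives a decreasing subword of the new word with the same length, and its smallest letter has not decreased.
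\end{proof}

\section{A Formula for the Right Key}

\begin{prop}\label{formula}
Let $T\in\mathcal{T}_\lambda$. Then $c_t(R(T)_j)=d_t(u_j(T))$ for all $j$ and $t$.
\end{prop}

\begin{proof}
Rotate the diagram formed by columns $j,\dots,\lambda_1$ through $180^\circ$. By (F2) and (F1), the rotated diagram carries a skew tableau $A$ whose word $v$ is Knuth equivalent to $u_j(T)$. Its last column $C$ has length $\zeta_j$. Place the first $j-1$ columns of $T$ southwest of $A$, corner to corner. The resulting skew tableau rectifies to $T$ by (F1), and its column lengths are a rearrangement of those of $T$. Therefore $R(T)_j=C$.

Every row of $A$ ends in $C$, so exactly $c_t(C)$ rows of $A$ contain an entry $\geq t$. By \eqref{rows} we get $d_t(v)\leq c_t(C)$, and reading up $C$ shows that equality holds. Finally, $d_t(v)=d_t(u_j(T))$ by Lemma \ref{inv}.
\end{proof}

\begin{ex}
Let $T$ have columns $\{1,3\}$ and $\{2\}$. Then $u_1(T)=312$, for which $(d_1,d_2,d_3)=(2,2,1)$. Hence $R(T)_1=\{2,3\}$.
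\end{ex}

\begin{cor}\label{crit}
Let $T\in\mathcal{T}_\lambda$ and $Y=Y_\lambda(w)$.
\begin{enumerate}
\item[(i)] $T\in\mathcal{D}_\lambda(w)$ if and only if $d_t(u_j(T))\leq c_t(Y_j)$ for all $j$ and $t$.
\item[(ii)] If $T\in\mathcal{D}_\lambda(w)$, then $T\leq Y$. The converse holds when $T$ is a key.
\end{enumerate}
\end{cor}

\begin{proof}
Part (i) is Proposition \ref{formula} combined with \eqref{order}. Reading up column $j$ gives $c_t(T_j)\leq d_t(u_j(T))$. If $T$ is a key, then every letter of $u_j(T)$ belongs to $T_j$, so equality holds. Now (ii) follows from (i) and \eqref{order}.
\end{proof}

\section{The Scanning Method}

This section is not used in Chapter 3. Willis constructs the $j$th column of the \emph{scanning tableau} $S(T)$ by making $\zeta_j$ passes over a fresh copy of the columns $T_j,\dots,T_{\lambda_1}$. A pass looks at the bottom entries of the nonempty columns from left to right. It selects the first of them, and then each one that is at least as large as the previous selection. The selected boxes are then deleted. The last entry $s_r$ selected in pass $r$ becomes the $r$th entry from the bottom of $S(T)_j$.

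\begin{thm}[{\cite[Theorem 2.5.5]{Wi1}, \cite{Wi2}}]\label{scan}
$S(T)=R(T)$ for every $T\in\mathcal{T}_\lambda$.
\end{thm}

\begin{proof}
Fix $j$. The \emph{depth} of an occurrence of a letter in $u_j(T)$ is the greatest length of a decreasing subword ending there. It equals $1$ if no larger letter comes earlier. Otherwise it is one more than the greatest depth of a larger earlier letter.

The bottom entry of a column is its largest entry, and it is read first. So a pass selects exactly those remaining letters that are preceded by no larger remaining letter. If the remaining letters are those of depth $\geq r$, then the selected ones are those of depth $r$. By induction, pass $r$ selects the letters of depth $r$, and $s_r$ is the largest of them.

A letter of depth greater than $r$ is preceded by a larger letter of depth $r$. Thus $s_r$ is the largest letter of depth $\geq r$. So $s_r\geq t$ if and only if $d_t(u_j(T))\geq r$. By Proposition \ref{formula}, this says that $s_r$ is the $r$th largest entry of $R(T)_j$.
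\end{proof}

\section{Previous Descriptions}

The statements in this chapter are not new. Lapointe and Pena \cite{LP} describe each column of the right key as a supremum of decreasing subwords, and they prove that this supremum is Knuth invariant. Proposition \ref{formula} and Lemma \ref{inv} are counting versions of those results, and the proof of the lemma is the classical one for Greene's invariants. Earlier, Shimozono and Yu \cite{SY} computed keys with a ``star operator'', in a variant of the method of Willis; see also \cite{Yu}. The device of evaluating a Knuth invariant on the rotated shape is found in their work. Sorting letters by depth goes back to the basic subsequences of Schensted \cite{Sc}. Other procedures for keys are reviewed in \cite{KRV}.

\chapter{Convexity of the Set of Demazure Tableaux}

\section{Introduction}

Fix a permutation $w$ and write $Y:=Y_\lambda(w)$. After defining convexity, we restate the 312-pattern in terms of two columns of $Y$. Both directions of the main theorem are then derived from Corollary \ref{crit}.

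\section{Convex Polytopes}\label{polytopes}

Regard the integer fillings of $\lambda$ as the points of $\mathbb{Z}^{|\lambda|}$. As in \cite{Wi1}, a \emph{convex polytope} in $\mathbb{Z}^{|\lambda|}$ is the set of integer solutions of finitely many weak linear inequalities. It contains every integer point on a segment joining two of its points. The set $\{T\in\mathcal{T}_\lambda\mid T\leq Y\}$ is a convex polytope, being defined by the inequalities
\[
1\leq T(j,i)\leq Y(j,i),\qquad T(j,i)\leq T(j+1,i),\qquad T(j,i)+1\leq T(j,i+1),
\]
each imposed whenever its boxes lie in $\lambda$.

\section{A Lemma for the 312-Pattern}\label{patterns}

The permutation $w$ is \emph{312-containing} if $w_b<w_c<w_a$ for some $a<b<c$. Following Proctor and Willis \cite{PW2}, call it \emph{$\lambda$-312-containing} if the three positions can be chosen so that column lengths separate them:
\[
a\leq\zeta_l<b\leq\zeta_j<c\quad\text{for some columns } j<l.
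\]
In each case, \emph{avoiding} means not containing. A 312-avoiding permutation is $\lambda$-312-avoiding for every $\lambda$. The two notions coincide when $\lambda$ has columns of all lengths $1,\dots,n-1$, since we may then take $\zeta_l=a$ and $\zeta_j=b$. This applies to the staircase shape.

\begin{lem}\label{pat}
The permutation $w$ is $\lambda$-312-containing if and only if there are columns $j<l$ and integers $x<t<z$ such that
\begin{equation}\label{pattern}
x\in Y_j\setminus Y_l,\qquad t\notin Y_j,\qquad z\in Y_l.
\end{equation}
When this happens, we may take $l=j+1$.
\end{lem}

\begin{proof}
Write $(x,t,z)=(w_b,w_c,w_a)$, and recall that $w_i\in Y_h$ exactly when $i\leq\zeta_h$. For the last claim, replace $j$ by the last column that contains $x$. This column is still left of $l$, so $t\notin Y_j$ and $z\in Y_{j+1}$ by nesting.
\end{proof}

\section{Avoidance Is Sufficient for Convexity}

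\begin{prop}\label{suff}
If $w$ is $\lambda$-312-avoiding, then $\mathcal{D}_\lambda(w)=\{T\in\mathcal{T}_\lambda\mid T\leq Y\}$.
\end{prop}

\begin{proof}
By Corollary \ref{crit}, it is enough to show that $d_t(u_j(T))\leq c_t(Y_j)$ for every tableau $T\leq Y$ and all $j$ and $t$. Let $m$ be the least integer $\geq t$ that is not in $Y_j$. Let $p$ be the number of entries of $Y_j$ that are less than $m$. Then
\[
c_t(Y_j)=(m-t)+(\zeta_j-p).
\]

Suppose that $l\geq j$ and $T(l,i)\geq m$. We claim that $i>p$. The entry $z:=Y(l,i)$ is at least $m$ and belongs to $Y_j$, so $z>m$. If some entry $x<m$ of $Y_j$ were missing from $Y_l$, then the triple $x<m<z$ would satisfy \eqref{pattern}. So all $p$ of these entries occur in $Y_l$, where they lie above $z$. This proves the claim.

Now take a decreasing subword of $u_j(T)$ with letters $\geq t$. At most $m-t$ of its letters are less than $m$. The others lie in rows $p+1,\dots,\zeta_j$ by the claim, so by \eqref{rows} there are at most $\zeta_j-p$ of them. Its length is therefore at most $c_t(Y_j)$.
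\end{proof}

\section{Avoidance Is Necessary for Convexity}

\begin{prop}\label{nec}
If $w$ is $\lambda$-312-containing, then $\mathcal{D}_\lambda(w)$ is not a convex polytope.
\end{prop}

\begin{proof}
Take any instance of \eqref{pattern} with $l=j+1$. Let $Y_h$ have $p_h$ entries less than $t$ and $q_h$ entries greater than $t$. Both numbers weakly decrease with $h$, and \eqref{pattern} gives $p_{j+1}<p_j<t$ and $q_{j+1}\geq 1$. Make both groups of entries as small as possible by setting
\[
K_h:=[1,p_h]\ \cup\ (Y_h\cap\{t\})\ \cup\ [t+1,\,t+q_h].
\]
These sets are nested, so they form a key $K\leq Y$. Let $K(s)$ be the filling obtained from $K$ by writing $s$ in place of each entry $t+1$ strictly to the right of column $j$. It is an affine function of $s$, and $K(t+1)=K$.

The filling $K(p_j)$ is also a key. Indeed, for $h>j$ we have $t\notin K_h$ and $p_h<p_j$, so column $h$ is still strictly increasing. The columns to the right of $j$ are still nested, because the same substitution was made in all of them. They are still contained in $K_j$, because $p_j\in K_j$. Since $K(p_j)\leq K(t+1)\leq Y$, both keys lie in $\mathcal{D}_\lambda(w)$ by Corollary \ref{crit}(ii).

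The integer point $K(t)$ lies on the segment between them. Its columns $j$ and $j+1$ contain the decreasing subword
\[
t+q_j,\ \dots,\ t+1,\ t,
\]
which has length $q_j+1$. But $c_t(Y_j)=q_j$. So $K(t)$ cannot belong to $\mathcal{D}_\lambda(w)$, by Corollary \ref{crit}(i).
\end{proof}

\begin{ex}
Let $\lambda=(5,4,3,2,1)$ and $w=(5,2,1,4,3)$. Take $j=3$ and $(x,t,z)=(1,3,5)$. Then
\[
Y=\begin{matrix}1&1&1&2&5\\2&2&2&5\\3&4&5\\4&5\\5\end{matrix}
\qquad\qquad
K(s)=\begin{matrix}1&1&1&1&s\\2&2&2&s\\3&4&4\\4&5\\5\end{matrix}
\]
Both $K(2)$ and $K(4)$ are keys below $Y$. Columns 3 and 4 of their midpoint $K(3)$ contain the subword $43$, while $Y_3$ has only one entry $\geq 3$.
\end{ex}

\section{The Main Result and Its Relation to Earlier Work}

\begin{thm}\label{main}
Let $\lambda$ be a partition with at most $n$ parts, and let $w$ be a permutation of $[n]$. The following are equivalent:
\begin{enumerate}
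\item[(a)] $w$ is $\lambda$-312-avoiding;
\item[(b)] $\mathcal{D}_\lambda(w)=\{T\in\mathcal{T}_\lambda\mid T\leq Y_\lambda(w)\}$;
\item[(c)] $\mathcal{D}_\lambda(w)$ is a convex polytope.
\end{enumerate}
In particular, (b) and (c) hold for every $\lambda$ when $w$ is 312-avoiding. For $\lambda=(n,n-1,\dots,1)$, each of them holds if and only if $w$ is 312-avoiding.
\end{thm}

\begin{proof}
Proposition \ref{suff} gives (a)$\Rightarrow$(b), Section \ref{polytopes} gives (b)$\Rightarrow$(c), and Proposition \ref{nec} gives (c)$\Rightarrow$(a). The last two statements follow from the remarks before Lemma \ref{pat}.
\end{proof}

Theorem \ref{main} contains Propositions 3.7.1 and 3.8.1 and Theorem 3.9.1 of \cite{Wi1}. For general $\lambda$ it is the main theorem of Proctor and Willis \cite{PW2}, whose proof builds on the scanning descriptions of Demazure tableaux in \cite{Wi2} and \cite{PW1}. These are the two earlier proofs known to us.

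For sufficiency, Willis first justifies the scanning method by following jeu de taquin slides. He next uses the scanning paths to attach to each box a ``local condition set'', which is an intersection of unions of intervals. Membership in these sets is then checked by an induction on the number of columns, with three cases. Here the first stage is replaced by Proposition \ref{formula}, the second is not needed, and the third becomes the single count in Proposition \ref{suff}. What makes that count work is cutting the subword at the first value $m\geq t$ missing from $Y_j$.

For necessity, the idea of finding a non-Demazure tableau between two keys is due to Willis. His construction makes four extremal choices of positions, derives five conditions from them, and passes through two auxiliary permutations. The intermediate tableau is then scanned. The construction in \cite{PW2} follows the same plan. In Proposition \ref{nec}, compressing $Y$ to $K$ lets any instance of \eqref{pattern} in adjacent columns serve, and the obstruction is a run of consecutive integers.

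Reiner and Shimozono \cite{RS} and Postnikov and Stanley \cite[Theorem 14.1]{PS} studied when a Demazure character equals a flagged Schur polynomial. For 312-avoiding $w$, one can also reach (b) by combining their identity with the character formula of \cite{LS} and comparing cardinalities. That route depends on both of those theorems and gives only one direction. The proof above uses no characters.

\end{document}
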